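\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{question}{Question}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
\Large\textsc{Calabi--Yau fibrations with prescribed orbifold base}
\end{center}
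\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}
We show that every smooth C-pair with finite multiplicities is the orbifold base of a projective fibration with simply connected Calabi--Yau fibers and no divisible fiber. Over the affine line this answers a question of Bartsch and Javanpeykar. More precisely, we prescribe exactly which orders of contact with the boundary an arc must have in order to lift, subject only to the condition satisfied by the degree set of any smooth proper variety over $\CC((t))$. It follows that every smooth projective C-pair of general type with finite multiplicities is the core of a projective manifold having the fundamental group of the underlying variety. It also follows that non-density of Campana points on a single such pair, of any dimension and with weakly special underlying variety, would disprove the Weakly Special Conjecture.

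\medskip
\noindent\textbf{keywords:} orbifold base; C-pairs; multiple fibers; Calabi--Yau fibrations; core; weakly special varieties; symmetric differentials

\section{Introduction}

In Campana's classification theory \cite{Ca04}, a fibration $f:X\to Y$ endows its base with a divisor $\Delta(f)=\sum(1-1/m_Q)Q$, where $m_Q$ is the \emph{smallest} multiplicity of a component of the fiber over the prime divisor $Q$. The classical orbifold base $\Delta^*(f)$ uses the \emph{greatest common divisor} instead. The first governs the differential forms of $X$ and the second its fundamental group. Each projective manifold has a canonical fibration, its core, whose general fibers are special and whose orbifold base is of general type. This leads to the following realization problem.

\begin{question}
Is every smooth C-pair $(Y,\Delta)$ with finite multiplicities the orbifold base of a projective fibration with special fibers? Can this be achieved with $\Delta^*(f)=0$, that is, without divisible fibers?
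\end{question}

Bogomolov and Tschinkel \cite{BT} realized divisible multiplicities along a divisor moving in a pencil by means of elliptic fibrations, see also \cite{RTW}. Nowhere reduced fibers which are not divisible occur in families of curves of genus at least two \cite{Wi,Ca05,St}, but such curves are not special. Rationally connected fibers are excluded by \cite{GHS}. Building on an example of Lafon \cite{Laf}, Bartsch, Campana, Javanpeykar and Wittenberg \cite{BCJW} obtained multiplicity two over $\PP^1$ with Enriques and K3 fibers.

Bartsch and Javanpeykar \cite{BJ} realized every smooth C-pair by a flat \emph{affine} morphism, generically a torus torsor, with no divisible fiber. They left open whether there is a flat \emph{projective} fibration over $\mathbb{A}^1$ with orbifold base $(1-1/m)[0]$ and no divisible fiber \cite[\S1.8]{BJ}. The closest result to ours is due to Javanpeykar \cite{J}. Using Lang's diagonal hypersurfaces of degree $pq$, he obtained Calabi--Yau fibrations over curves with any \emph{prime} multiplicity $p$. The arcs which lift in his examples are those whose order of contact is divisible by $p$ or by $q$.

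\medskip

We answer the Question for all multiplicities and in all dimensions. Throughout, a \emph{Calabi--Yau fibration} is a surjective projective morphism of smooth varieties whose general geometric fiber is a product of smooth hypersurfaces of degree $d$ in $\PP^{d-1}$, for various $d\geqslant5$. Such a product is simply connected and has trivial canonical bundle.

In section 2, we recall the background. We call a set $S$ of positive integers \emph{admissible} if it is stable under taking multiples and is the complement of a finite set in a finite nonempty union of sets $g\ZZ_{>0}$. The main example is $\{e: e\geqslant m\}$. In section 3, we give our two building blocks: Lang's hypersurfaces, and a quintic threefold which has a point over every nontrivial finite extension of $\CC((t))$ but none over $\CC((t))$.

In section 4, we assemble Weil restrictions of these varieties over an arbitrary base. The difficulty is that a boundary divisor has no global equation. The auxiliary zeros and poles of a local equation meet the boundary, and they must not alter the lifting condition there.

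\begin{lettertheorem}[Theorem \ref{main}]\label{thmA}
Let $Y$ be a smooth quasi-projective variety over a field of characteristic zero, $D_1+\dots+D_c$ a simple normal crossing divisor on $Y$, and $S_1,\dots,S_c$ admissible sets. There is a Calabi--Yau fibration $f:X\to Y$ such that an arc $\gamma$ of $Y$ lifts to $X$ if and only if
\[
\ord_\gamma D_j\in S_j\cup\{0,\infty\}\quad\text{for all }j.
\]
\end{lettertheorem}

Admissibility cannot be weakened. In fact, every set which occurs as the set of degrees of the closed points of a smooth proper variety over $\CC((t))$ already occurs for a Calabi--Yau variety (Corollary \ref{local}). The choice $S_j=\{e\geqslant m_j: g_j\mid e\}$ prescribes both orbifold bases at once.

\begin{lettertheorem}[Corollary \ref{base}]\label{thmB}
Let $g_j\mid m_j$ be positive integers. There is a Calabi--Yau fibration $f:X\to Y$ with
\[
\Delta(f)=\sum\Big(1-\frac1{m_j}\Big)D_j,\qquad \Delta^*(f)=\sum\Big(1-\frac1{g_j}\Big)D_j,
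\]
such that every component of $f^*D_j$, exceptional or not, has multiplicity at least $m_j$.
\end{lettertheorem}

When $Y$ is a curve, $f$ is flat. The case $Y=\mathbb{A}^1$, $g_1=1$ therefore answers the question of \cite{BJ}.

In section 5, we draw the consequences for classification theory.

\begin{lettertheorem}[Theorem \ref{core}]\label{thmC}
Let $(Y,\Delta)$ be a smooth complex projective C-pair with finite multiplicities. There is a Calabi--Yau fibration $f:X\to Y$ with orbifold base $\Delta$ such that $\pi_1(X)\simeq\pi_1(Y)$ and such that $X$ and $(Y,\Delta)$ have the same symmetric differentials. If $K_Y+\Delta$ is big, then $f$ is the core of $X$. If $Y$ is weakly special, then so is $X$.
\end{lettertheorem}

The Weakly Special Conjecture \cite[Conjecture 1.2]{HT} predicts that rational points are potentially dense on every smooth projective weakly special variety over a number field. Our last result extends \cite[Theorem A]{J} from curves to all dimensions.

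\begin{lettertheorem}[Corollary \ref{wsc}]\label{thmD}
Suppose that Campana points fail to be potentially dense on one smooth projective C-pair $(Y,\Delta)$ over a number field, with finite multiplicities and with $Y$ weakly special. Then the Weakly Special Conjecture is false.
\end{lettertheorem}

\section{Background on orbifold bases and arcs}

The ground field $k$ has characteristic zero. Varieties are geometrically integral, and $Y$ is always smooth and quasi-projective of dimension $n\geqslant1$.

\subsection{Orbifold bases}

A \emph{smooth C-pair with finite multiplicities} is a pair $(Y,\Delta)$ with $\Delta=\sum(1-1/m_j)D_j$, where the $D_j$ are smooth prime divisors with normal crossings and the $m_j$ are positive integers.

\begin{definition}
Let $f:X\to Y$ be a proper surjective morphism of smooth varieties over $\kb$. For a prime divisor $Q\subset Y$, consider the multiplicities of those components of $f^*Q$ which dominate $Q$. Let $m_Q$ be their minimum and $g_Q$ their greatest common divisor, and put
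\[
\Delta(f)=\sum_Q\Big(1-\frac1{m_Q}\Big)Q,\qquad \Delta^*(f)=\sum_Q\Big(1-\frac1{g_Q}\Big)Q.
\]
The fiber over $Q$ is \emph{divisible} if $g_Q>1$. Over $k$, these notions refer to the base change to $\kb$.
\end{definition}

\subsection{Arcs}

Let $\KK=\kb((u))$, with its valuation $v$. We use two facts constantly. An element of $\KK^*$ is a $d$-th power exactly when $d$ divides its valuation. For each $e\geqslant1$, the field $\KK$ has a unique extension of degree $e$, namely $\kb((u^{1/e}))$.

An \emph{arc} of $Y$ is a $\kb$-morphism $\gamma:\Spec\kb[[u]]\to Y_{\kb}$, and its \emph{center} is the image of the closed point. For an effective divisor $D$, we write $\ord_\gamma D\in\ZZ_{\geqslant0}\cup\{\infty\}$ for the valuation of the pull-back of a local equation. An arc is \emph{fat} if it is dominant. A fat arc gives an embedding $k(Y)\subset\KK$. For a variety $W$ over $k(Y)$, we denote by $W(\gamma)$ the set of $\KK$-points of $W$ relative to this embedding.

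\begin{lemma}\label{fat}
For every $N$, every arc of a smooth variety is congruent modulo $u^N$ to a fat arc.
\end{lemma}

\begin{proof}
Fix \'etale coordinates vanishing at the center. They identify the arcs having this center with the tuples $(z_1,\dots,z_n)$ of elements of $u\kb[[u]]$. An arc is fat when the $z_i$ are algebraically independent over $\kb$. Since $\KK$ has infinite transcendence degree over $\kb$, we can choose $\xi_1,\dots,\xi_n\in u\kb[[u]]$ algebraically independent over $\kb(u,z_1,\dots,z_n)$. Then $(z_i+u^N\xi_i)_i$ is fat.
\end{proof}

\subsection{Admissible sets}

The \emph{degree set} of a variety $V$ over $\kb((t))$ is the set of $e\geqslant1$ such that $V$ has a point over $\kb((t^{1/e}))$. The following fact is known; see \cite{CV} for a study of degree sets over general Henselian fields.

\begin{proposition}\label{necessary}
The degree set of a smooth proper variety over $\kb((t))$ is admissible.
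\end{proposition}

\begin{proof}
Take a regular proper model over $\kb[[t]]$ whose special fiber $\sum n_iF_i$ has simple normal crossings. A point over $\kb((t^{1/e}))$ extends to an arc of the model, and $e=\sum n_i\ord F_i$. Conversely, at a point of the special fiber, any positive orders along the components through that point are realized by an arc. So the degree set is a finite union of additive semigroups, one for each family of components with a common point, generated by the corresponding $n_i$. Each of these semigroups is stable under multiples and has finite complement in some $g\ZZ_{>0}$.
\end{proof}

We single out two kinds of admissible sets.
\begin{itemize}
\item \emph{Type I:} $\{e: q^{a_q}\mid e\text{ for some }q\in P\}$, where $P$ is a finite nonempty set of primes and $a_q\geqslant1$.
\item \emph{Type II:} $\{e: e\nmid r\}$, where $r\geqslant1$.
\end{itemize}

\begin{lemma}\label{decomp}
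Every admissible set is a finite, possibly empty, intersection of sets of types I and II.
\end{lemma}

\begin{proof}
Let $S$ have finite complement in $T=\bigcup_i g_i\ZZ_{>0}$. As $S$ is stable under multiples, no element of $S$ divides an element of $T\setminus S$. Hence
\[
S=T\cap\bigcap_{r\in T\setminus S}\{e:e\nmid r\}.
\]
If some $g_i=1$, we are done. Otherwise write each $g_i\ZZ_{>0}$ as the intersection of the sets $q^a\ZZ_{>0}$, where $q^a$ runs over the prime power factors of $g_i$. By distributivity, $T$ is a finite intersection of finite unions of sets $q^a\ZZ_{>0}$. In each union keep only the smallest exponent of each prime. The union is then of type I.
\end{proof}

\section{Calabi--Yau hypersurfaces over Laurent series}

\subsection{Two families of hypersurfaces}

The first lemma is the argument of Lang \cite[p.~377]{Lang}, as used in \cite{J}.

\begin{lemma}\label{diag}
Let $c_0,\dots,c_{d-1}\in\KK^*$. The hypersurface $\sum c_iX_i^d=0$ in $\PP^{d-1}$ has a $\KK$-point if and only if two of the $v(c_i)$ are congruent modulo $d$.
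\end{lemma}

\begin{proof}
If $v(c_i)\equiv v(c_{i'})$ with $i\neq i'$, then $-c_i/c_{i'}$ is a $d$-th power, which gives a point with two nonzero coordinates. Otherwise the nonzero terms of the sum have distinct valuations, and the sum cannot vanish.
\end{proof}

Diagonal equations only see congruences. Adding the product of the variables produces an inequality. Put
\[
c_0=1,\qquad c_i(z)=\Big(\frac{z}{1-iz}\Big)^i\quad(i=1,2,3,4),
\]
and consider the quintic threefold
\[
\mathcal{Q}_z:\qquad \sum_{i=0}^4c_i(z)X_i^5+z\,X_0X_1X_2X_3X_4=0 .
\]

\begin{proposition}\label{quintic}
The quintic $\mathcal{Q}_z$ is smooth over $\QQ(z)$. For $z\in\KK\setminus\kb$, it has a $\KK$-point if and only if $v(z)\neq1$.
\end{proposition}

\begin{proof}
At a singular point one has $5c_iX_i^5=-zX_0\cdots X_4$ for all $i$. If one coordinate vanished, all would. Multiplying the five equations thus gives $5^5c_0\cdots c_4=-z^5$. This is false, since the two sides vanish to orders $10$ and $5$ at $z=0$.

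Now let $e=v(z)$. Note that $v(c_i)=ie$ when $e>0$.

\smallskip\noindent Case $e\leqslant0$, or $e>0$ and $5\mid e$. If $e\leqslant0$, at most one of the $c_i$ is not a unit. If $e>0$ and $5\mid e$, all the $v(c_i)$ are divisible by $5$. Either way two of the valuations are congruent modulo $5$. The point given by the proof of Lemma \ref{diag} has only two nonzero coordinates, so it lies on $\mathcal{Q}_z$.

\smallskip\noindent Case $e=1$. Let $(X_0,\dots,X_4)\neq0$. The integers $y_i=i+5v(X_i)$, for $X_i\ne0$, are distinct. So the diagonal part of the equation has valuation $y=\min y_i$. If some $X_i$ is zero, the last term vanishes. If none is, then
\[
10+5\sum v(X_i)=\sum y_i\geqslant5y+(0+1+2+3+4),
\]
so the last term has valuation $1+\sum v(X_i)>y$. In neither case is the equation satisfied.

\smallskip\noindent Case $e\geqslant2$ and $5\nmid e$. For $1\leqslant i\leqslant4$, let $y_i$ be the least positive residue of $ie$ modulo $5$. These residues add up to $10$. Increase $y_1$ by $5(e-2)$, so that $\sum y_i=5e$, and set $X_i=u^{(y_i-ie)/5}$. Then
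\[
v(c_iX_i^5)=y_i>0,\qquad v(zX_1X_2X_3X_4)=e+\frac{5e-10e}{5}=0 .
\]
The equation becomes $X_0^5+\beta X_0+\epsilon=0$ with $v(\beta)=0$ and $v(\epsilon)>0$. It has a root by Hensel's lemma.
\end{proof}

\subsection{Weil restrictions}

Let $x_1,\dots,x_h\in k(Y)^*$ and $r\geqslant1$, and consider the finite \'etale algebra
\[
E=k(Y)[w_1,\dots,w_h]/(w_1^r-x_1,\dots,w_h^r-x_h).
\]
Let $V\subset\PP^{d-1}_E$ be a smooth hypersurface of degree $d$. Its Weil restriction $W=\Res_{E/k(Y)}V$ is a smooth projective variety over $k(Y)$. Geometrically, it is a product of $r^h$ smooth hypersurfaces of degree $d$ in $\PP^{d-1}$, see \cite[\S7.6]{BLR}.

Let $\gamma$ be a fat arc of $Y$ and $g=\gcd(r,v(x_1),\dots,v(x_h))$. The algebra $E\otimes_{k(Y)}\KK$ is a product of fields $\KK'$. Each is generated by $r$-th roots of the $x_\ell$, so it has degree $r/g$ over $\KK$ and is again a field of Laurent series over $\kb$. Denoting by $v'$ its normalized valuation, we get
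\begin{equation}\label{weil}
W(\gamma)=\prod_{\KK'}V(\KK'),\qquad v'(w_\ell)=v(x_\ell)/g .
\end{equation}

\section{Fibrations with prescribed arcs}

\subsection{A choice of local equation}

We will substitute a root of a local equation of the boundary into the quintic. The next lemma gives an equation whose auxiliary zeros and poles never produce a small positive order, not even at its points of indeterminacy.

\begin{lemma}\label{equation}
Let $D$ be an effective divisor on $Y$, $y\in D$ a closed point and $m\geqslant2$. There is $\varphi\in k(Y)^*$, defining $D$ in a neighborhood of $y$, such that every fat arc $\gamma$ of $Y$ satisfies
\[
v(\varphi)=\ord_\gamma D,\quad\text{or}\quad v(\varphi)\leqslant0,\quad\text{or}\quad v(\varphi)\geqslant m .
\]
\end{lemma}

\begin{proof}
Choose distinct primes $q_0,\dots,q_n\geqslant m$, where $n=\dim Y$. Put
\[
M=q_0\cdots q_n,\qquad N_i=M/q_i,\qquad \nu=M+\sum N_i .
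\]
Then $N_i\geqslant m$, and there are integers $\lambda_i$ with $\sum\lambda_iN_i=1$.

Let $s$ be the canonical section of $\mathcal{O}_Y(D)$. Take a very ample divisor $B$ such that $B-D$ and all the $B-\lambda_iD$ are globally generated. Take a section $b$ of $\mathcal{O}_Y(B)$ with $b(y)\neq0$. For sections $a_i$ of $\mathcal{O}_Y(B-\lambda_iD)$ and $\tau_i$ of $\mathcal{O}_Y(\nu B-D)$, to be chosen below, set
\[
\sigma_i=b^\nu+s\tau_i,\qquad \varphi=s\,b^M\prod_{i=0}^n\big(a_i\,\sigma_i^{-\lambda_i}\big)^{N_i}.
\]
This is a rational function, because
\[
D+MB+\sum N_i(B-\lambda_iD)-\nu B=0 .
\]

Let $Y'\to Y$ be the blow-up of the ideal $(s,b^\nu)$. Dividing $s$, $b^\nu$ and $\sigma_i$ by the equation of the exceptional Cartier divisor gives sections $s'$, $\beta$ and $\sigma_i'=\beta+s'\tau_i$ on $Y'$. The sections $s'$ and $\beta$ have no common zero. Therefore, at any given point of $Y'$, the section $a_i\sigma_i'$ is nonzero for a general choice of $a_i$ and $\tau_i$.

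We choose the pairs $(a_i,\tau_i)$ one after the other. We require that $a_i(y)\neq0$, and that $a_i\sigma_i'$ vanish identically on no component of $\bigcap_{l<i}\{a_l\sigma_l'=0\}$. Since $\dim Y'=n$,
\begin{equation}\label{empty}
a_0\sigma'_0,\ \dots,\ a_n\sigma'_n\quad\text{have no common zero on }Y'.
\end{equation}
As $\sigma_i(y)=b(y)^\nu\neq0$, the function $\varphi$ defines $D$ near $y$.

A fat arc $\gamma$ lifts to $Y'$. We also write $v$ for the order of a section along this lift. Since $\sum\lambda_iN_i=1$, the exceptional divisor cancels in $\varphi$, and
\[
v(\varphi)=v(s')+Mv(b)+\sum_iN_i\big(v(a_i)-\lambda_iv(\sigma'_i)\big).
\]

\smallskip\noindent Case $v(s')=0$. By \eqref{empty}, there is an $i$ with $v(a_i)=v(\sigma_i')=0$. The prime $q_i$ divides $M$ and every $N_l$ with $l\neq i$, so it divides $v(\varphi)$. Hence $v(\varphi)\leqslant0$ or $v(\varphi)\geqslant m$.

\smallskip\noindent Case $v(s')>0$. Then $v(\beta)=0$, so $v(\sigma_i')=0$ for all $i$ and
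\[
v(\varphi)=v(s')+Mv(b)+\sum N_iv(a_i).
\]
This is at least $m$ unless $v(b)$ and all the $v(a_i)$ are zero. In the latter event the arc avoids the center of the blow-up, and $v(\varphi)=v(s')=v(s)=\ord_\gamma D$.
\end{proof}

\subsection{The generic fiber}

\begin{proposition}\label{generic}
Let $D$ be an effective divisor on $Y$ and $S$ an admissible set. There is a smooth projective variety $W$ over $k(Y)$, geometrically a product of smooth hypersurfaces of degrees $d\geqslant5$ in $\PP^{d-1}$, such that for every fat arc $\gamma$ of $Y$,
\[
W(\gamma)\neq\varnothing\iff\ord_\gamma D\in S\cup\{0\}.
\]
\end{proposition}

\begin{proof}
Products of varieties correspond to intersections of sets, and the Fermat quintic serves for the empty intersection. By Lemma \ref{decomp}, we may assume that $S$ is of type I or II.

Write $e=\ord_\gamma D$. For each closed point $y\in D$, we construct an open neighborhood $U_y$ of $y$ and a variety $W_y$ of the required form such that:
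\begin{itemize}
\item[(a)] if $e\in S\cup\{0\}$, then $W_y(\gamma)\neq\varnothing$, wherever $\gamma$ is centered;
\item[(b)] if $e\notin S\cup\{0\}$ and $\gamma$ is centered in $U_y$, then $W_y(\gamma)=\varnothing$.
\end{itemize}
Finitely many of the $U_y$ cover $D$, and we take for $W$ the product of the corresponding $W_y$.

\medskip\noindent Case: $S=\{e:e\nmid r\}$ is of type II.

Let $\varphi$ be given by Lemma \ref{equation} with $m=r+1$, and let $U_y$ be a neighborhood of $y$ on which $\varphi$ defines $D$. Put
\[
E=k(Y)[z]/(z^r-\varphi),\qquad W_y=\Res_{E/k(Y)}\mathcal{Q}_z .
\]
Since $\varphi$ is not constant, $\mathcal{Q}_z$ is smooth over $E$. By \eqref{weil} and Proposition \ref{quintic}, the set $W_y(\gamma)$ is empty exactly when $v(\varphi)/\gcd(r,v(\varphi))=1$, that is, when $v(\varphi)$ is a positive divisor of $r$. This gives (b). It also gives (a), because $1\leqslant v(\varphi)\leqslant r$ forces $v(\varphi)=e$ by Lemma \ref{equation}.

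\medskip\noindent Case: $S=\{e:q^{a_q}\mid e\text{ for some }q\in P\}$ is of type I.

On a quasi-projective variety, a line bundle is trivial in a neighborhood of any two points. So there is a finite open cover $U_1,\dots,U_h$ of $Y$, with $y\in U_\ell$ for every $\ell$, such that $D$ has an equation $x_\ell$ on $U_\ell$. Put $U_y=\bigcap U_\ell$ and
\[
r=\prod_{q\in P}q^{a_q-1},\qquad \rho=\prod_{q\in P}q .
\]
Let $d\geqslant5$ be a power of $\rho$ with $d/\rho\geqslant h$. Choose a surjection $i\mapsto\ell(i)$ from $\{0,\dots,d-1\}$ to $\{1,\dots,h\}$ which depends only on $i$ modulo $d/\rho$. Over the algebra $E$ obtained by adjoining $r$-th roots $w_\ell$ of the $x_\ell$, consider
\[
V:\quad\sum_{i=0}^{d-1}w_{\ell(i)}^{\,i}X_i^d=0,\qquad W_y=\Res_{E/k(Y)}V .
\]
We use the notation of \eqref{weil}.

To prove (a), choose $q\in P$ with $q^{a_q}\mid e$, and $\ell$ such that $\gamma$ is centered in $U_\ell$. Then $v(x_\ell)=e$. Since $g$ divides $r$, the prime $q$ divides $v'(w_\ell)=e/g$. Choose $i<d/\rho$ with $\ell(i)=\ell$, and put $i'=i+d/q$. Then $i'<d$ and $\ell(i')=\ell$. The coefficients of $X_{i'}^d$ and $X_i^d$ have ratio $w_\ell^{d/q}$, whose valuation is divisible by $d$. By Lemma \ref{diag}, $V(\KK')\neq\varnothing$ for every factor $\KK'$.

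To prove (b), note that now $v(x_\ell)=e$ for all $\ell$. So all the $w_\ell$ have the same valuation $e'=e/\gcd(r,e)$. As no $q^{a_q}$ divides $e$, the integer $e'$ is prime to $d$. The valuations $ie'$ of the coefficients are therefore distinct modulo $d$, and $V(\KK')=\varnothing$ by Lemma \ref{diag}.
\end{proof}

\subsection{The fibration and its orbifold base}

\begin{theorem}\label{main}
Let $D_1+\dots+D_c$ be a simple normal crossing divisor on $Y$, and let $S_1,\dots,S_c$ be admissible sets. There is a Calabi--Yau fibration $f:X\to Y$ over $k$ such that an arc $\gamma$ of $Y$ lifts to $X$ if and only if $\ord_\gamma D_j\in S_j\cup\{0,\infty\}$ for all $j$.
\end{theorem}

\begin{proof}
Let $W$ be the product of the varieties attached to the pairs $(D_j,S_j)$ by Proposition \ref{generic}. Take the closure of $W$ in a projective space over $Y$, and resolve its singularities without changing the smooth locus. We obtain a Calabi--Yau fibration $f:X\to Y$ with generic fiber $W$. By properness, a fat arc $\gamma$ lifts if and only if $W(\gamma)\neq\varnothing$. So the theorem holds for fat arcs.

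Suppose that an arbitrary arc $\gamma$ lifts to $X$. By Lemma \ref{fat}, the lift can be approximated to any order by a fat arc of $X$, whose image in $Y$ is again fat. A close enough approximation preserves those orders $\ord_\gamma D_j$ which are finite. These orders therefore belong to $S_j\cup\{0\}$.

Conversely, suppose that $\gamma$ satisfies the condition, and fix $N$. Choose coordinates at the center in which the $D_j$ through that point are coordinate hyperplanes. Whenever $\ord_\gamma D_j=\infty$, replace the corresponding coordinate of $\gamma$ by $u^e$, with $e\in S_j$ and $e\geqslant N$. Applying Lemma \ref{fat} to high enough order, we get a fat arc which is congruent to $\gamma$ modulo $u^N$ and satisfies the condition. This arc lifts to $X$.

Thus the $\kb[[u]]$-scheme $X\times_{Y,\gamma}\Spec\kb[[u]]$ has a point modulo $u^N$ for every $N$. By Greenberg's theorem \cite{Gr}, a scheme of finite type over $\kb[[u]]$ with this property has a $\kb[[u]]$-point. Hence $\gamma$ lifts.
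\end{proof}

\begin{corollary}\label{local}
A set of positive integers is the degree set of a smooth proper variety over $\kb((t))$ if and only if it is admissible. It is then the degree set of a smooth projective variety which is geometrically a product of Calabi--Yau hypersurfaces.
\end{corollary}

\begin{proof}
Combine Proposition \ref{necessary} with Proposition \ref{generic}, applied to $Y=\mathbb{A}^1$, $D=[0]$ and the arcs $t=u^e$.
\end{proof}

\begin{corollary}\label{base}
For the fibration of Theorem \ref{main}, every component of $f^*D_j$ has multiplicity in $S_j$, and
\[
\Delta(f)=\sum\Big(1-\frac1{\min S_j}\Big)D_j,\qquad\Delta^*(f)=\sum\Big(1-\frac1{\gcd S_j}\Big)D_j .
\]
\end{corollary}

\begin{proof}
We may assume $k=\kb$. For a prime divisor $Q\subset Y$, put $S_Q=S_j$ if $Q\subset D_j$, and $S_Q=\ZZ_{>0}$ if $Q$ lies in no $D_j$. Write $f^*Q=\sum n_FF$. An arc transverse to $F$ at a general point projects to an arc of order $n_F$ along $Q$. Hence $n_F\in S_Q$.

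Choose a smooth point $y\in Q$ which lies on no other boundary component and in the image of no $F$ with $f(F)\neq Q$. For $e\in S_Q$, an arc centered at $y$ of order $e$ along $Q$ has a lift $\tilde\gamma$. Then $e=\sum n_F\ord_{\tilde\gamma}F$, and only components dominating $Q$ contribute. So the multiplicities of these components lie in $S_Q$ and generate a semigroup containing $S_Q$. It follows that $m_Q=\min S_Q$ and $g_Q=\gcd S_Q$.
\end{proof}

\begin{remark}
When $\dim Y\geqslant2$, we do not claim that $f$ is flat. What we use below is the first assertion of Corollary \ref{base}, which covers the $f$-exceptional divisors as well. It says in particular that $X\to(Y,\Delta(f))$ is a morphism of C-pairs. The dimension of the fibers depends on all the data, and we have made no attempt to minimize it.
\end{remark}

\section{Cores and weakly special varieties}

Until Corollary \ref{wsc}, we take $k=\CC$ and $Y$ projective. Let $f:X\to Y$ be the fibration of Theorem \ref{main}. We write $D=\sum D_j$, $m_j=\min S_j$, $g_j=\gcd S_j$, $\Delta=\Delta(f)$ and $\Delta^*=\Delta^*(f)$. The next two statements adapt standard arguments of Campana \cite{Ca04,Ca11}. We include the proofs because exceptional divisors have to be taken into account.

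\subsection{Fundamental group and differentials}

Recall that $\pi_1(Y,\Delta^*)$ is the quotient of $\pi_1(Y\setminus D)$ by the normal subgroup generated by the $g_j$-th powers of the meridians of the $D_j$.

\begin{proposition}\label{pi}
The map $f$ induces an isomorphism $\pi_1(X)\simeq\pi_1(Y,\Delta^*)$.
\end{proposition}

\begin{proof}
Let $Y^\circ\subset Y\setminus D$ be the complement of a divisor, chosen so that $f$ is smooth over $Y^\circ$, and let $X^\circ=f^{-1}(Y^\circ)$. The fibers over $Y^\circ$ are simply connected, so $\pi_1(X^\circ)=\pi_1(Y^\circ)$. Both groups in the statement are quotients of this one. The first kernel is normally generated by the meridians $\mu_F$ of the components $F$ of $X\setminus X^\circ$. The second is normally generated by the $\mu_Q^{g_Q}$, where $\mu_Q$ is a meridian of a component $Q$ of $Y\setminus Y^\circ$.

If $F$ dominates $Q$ with multiplicity $n_F$, then $\mu_F$ is conjugate to $\mu_Q^{n_F}$. Hence $\mu_Q^{g_Q}$ is trivial in $\pi_1(X)$. Conversely, for any $F$, the loop $\mu_F$ projects into a small polydisc of $Y$ in which $D$ is a union of coordinate hyperplanes. Its winding number around $D_j$ is the multiplicity of $F$ in $f^*D_j$, which is divisible by $g_j$ by Corollary \ref{base}. Hence $\mu_F$ is trivial in $\pi_1(Y,\Delta^*)$.
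\end{proof}

Take local coordinates in which $D_j=\{z_j=0\}$. The locally free sheaf $S^N\Omega^p(Y,\Delta)$ of \cite{Ca11} is generated by the elements
\[
\prod_jz_j^{\lceil\kappa_j/m_j\rceil}\cdot\theta_1\cdots\theta_N .
\]
Here each $\theta_i$ is a wedge product of $p$ elements of the standard basis of $\Omega^1_Y(\log D)$, and $\kappa_j$ is the number of $\theta_i$ involving $dz_j/z_j$. For $p=n$, this sheaf is $\mathcal{O}_Y(\lfloor N(K_Y+\Delta)\rfloor)$.

\begin{lemma}\label{forms}
A rational section $\eta$ of $S^N\Omega^p_Y$ belongs to $H^0(Y,S^N\Omega^p(Y,\Delta))$ if and only if $f^*\eta$ is regular.
\end{lemma}

\begin{proof}
Let $F\subset X$ be a prime divisor, and let $J$ be the set of $j$ with $f(F)\subset D_j$. The form $f^*\theta_i$ has at most a simple pole along $F$. It has none unless $\theta_i$ involves $dz_j/z_j$ for some $j\in J$. So $f^*(\theta_1\cdots\theta_N)$ has a pole of order at most $\sum_{j\in J}\kappa_j$. By Corollary \ref{base}, $f^*z_j$ vanishes to order at least $m_j$ along $F$ for $j\in J$. The coefficient $\prod z_j^{\lceil\kappa_j/m_j\rceil}$ therefore cancels this pole, and the generators have regular pull-back.

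Conversely, let $Q\subset Y$ be a prime divisor. At a general point of a component of multiplicity $m_Q$ over $Q$, there are analytic coordinates in which $Q=\{z_1=0\}$ and $f=(w_1^{m_Q},w_2,\dots,w_n)$. Expand $\eta$ in the monomials built from $dz_1/z_1,dz_2,\dots,dz_n$. If $f^*\eta$ is regular, the coefficient $\alpha$ of a monomial involving $dz_1/z_1$ exactly $\kappa$ times satisfies $m_Q\ord_Q\alpha\geqslant\kappa$. So $\eta$ is a section of $S^N\Omega^p(Y,\Delta)$ in codimension one, and hence everywhere.
\end{proof}

\subsection{Realization of cores}

A fibration of projective manifolds is \emph{of general type} if $K_{Y'}+\Delta(f')$ is big for every birational model $f':X'\to Y'$ with $X'$ and $Y'$ smooth and projective. We use two results of Campana \cite[\S5]{Ca04}: manifolds of Kodaira dimension zero are special, and a fibration of general type with special general fibers is, up to birational equivalence, the core.

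A projective manifold is \emph{weakly special} if no finite \'etale cover has a dominant rational map to a positive-dimensional variety of general type. By \cite[Theorem 2.3]{BCJW} (see also \cite[\S1.4]{BJ}), the total space of a fibration of projective manifolds is weakly special if the base and the general fibers are, and if there is no divisible fiber in codimension one.

\begin{theorem}\label{core}
Let $(Y,\Delta)$ be a smooth complex projective C-pair with finite multiplicities $m_j$. Let $f:X\to Y$ be the fibration of Theorem \ref{main} for $S_j=\{e:e\geqslant m_j\}$. Then:
\begin{enumerate}
\item $\Delta(f)=\Delta$, $\Delta^*(f)=0$ and $\pi_1(X)\simeq\pi_1(Y)$;
\item $f^*:H^0(Y,S^N\Omega^1(Y,\Delta))\to H^0(X,S^N\Omega^1_X)$ is an isomorphism for all $N$;
\item if $K_Y+\Delta$ is big, then $f$ is the core of $X$;
\item if $Y$ is weakly special, then so is $X$.
\end{enumerate}
\end{theorem}

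\begin{proof}
Assertion (1) follows from Corollary \ref{base} and Proposition \ref{pi}.

A smooth hypersurface of dimension at least two has no nonzero symmetric differential of positive degree \cite{Sch}. By the K\"unneth formula, the same holds for a general fiber of $f$. Over a dense open set $Y^\circ\subset Y$, the bundle $S^N\Omega^1_X$ is filtered with graded pieces $f^*S^{N-i}\Omega^1_Y\otimes S^i\Omega^1_{X/Y}$, and those with $i>0$ have zero direct image. So every symmetric differential on $X$ is the pull-back of a rational one on $Y$. Lemma \ref{forms} now gives (2).

For (3), let $f':X'\to Y'$ be a birational model of $f$, and let $N$ be divisible by all the $m_j$. A section $\eta$ of $N(K_Y+\Delta)$ has regular pull-back to $X$ by Lemma \ref{forms}, and hence also to $X'$. The codimension one computation in the second half of that proof applies to any fibration. Applied to $f'$, it shows that $\eta$ is a section of $\lfloor N(K_{Y'}+\Delta(f'))\rfloor$. So $K_{Y'}+\Delta(f')$ is big, and $f$ is of general type. Its general fibers have trivial canonical bundle, so $f$ is the core.

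The general fibers are special, hence weakly special, and $\Delta^*(f)=0$. The criterion recalled above gives (4).
\end{proof}

\begin{remark}
For instance, every smooth C-pair of general type on $\PP^n$ with finite multiplicities is the core of a simply connected, weakly special projective manifold.
\end{remark}

Finally, let $(Y,\Delta)$ be defined over a number field $k$. Let $L/k$ be a finite extension and $T$ a finite set of places of $L$ outside which $Y$ and the $D_j$ have smooth proper models. A point $y\in Y(L)$ is a \emph{Campana point} if, for every $j$ with $y\notin D_j$ and every place outside $T$, the intersection multiplicity of $y$ with $D_j$ is zero or at least $m_j$. Campana points are \emph{potentially dense} if they are Zariski dense for some $L$ and $T$. Campana conjectures that this never happens when $K_Y+\Delta$ is big \cite{Ca11}.

\begin{corollary}\label{wsc}
The Weakly Special Conjecture implies that Campana points are potentially dense on every smooth projective C-pair $(Y,\Delta)$ over a number field, with finite multiplicities and with $Y$ weakly special.
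\end{corollary}

\begin{proof}
The fibration of Theorem \ref{main} for $S_j=\{e:e\geqslant m_j\}$ is defined over $k$. As in Theorem \ref{core}, $X$ is weakly special. The conjecture provides $L$ such that $X(L)$ is dense, and then $f(X(L))$ is dense in $Y$.

By Corollary \ref{base}, $f^*D_j=\sum n_FF$ with all $n_F\geqslant m_j$. For $T$ large enough, the morphism $f$ and these equalities of effective Cartier divisors extend to smooth proper models over the $T$-integers. Let $x\in X(L)$ with $f(x)\notin D_j$. At a place outside $T$, the intersection multiplicity of $f(x)$ with $D_j$ is a combination of the $n_F$ with nonnegative integer coefficients. It is therefore zero or at least $m_j$. So $f(X(L))$ consists of Campana points.
\end{proof}

\end{document}
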